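# ℚ-Gorenstein deformations of F-pure singularities over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Nakayama proved that a flat family is ℚ-Gorenstein along a ℚ-Gorenstein fibre if that fibre is Gorenstein in codimension two and all reflexive powers of its canonical sheaf satisfy $S_3$. We give a necessary and sufficient criterion that allows $S_3$ to fail at F-pure points, over any Noetherian base and for any Gorenstein index. Beyond codimension two, the only obstruction is an equation $p^e=0$ on the base, where $e$ depends only on the fibre. For odd $p$, this obstruction vanishes if a fibre of characteristic zero is ℚ-Gorenstein. Examples show that $p=2$ is an exception, and that "F-pure" cannot be replaced by "klt" in any positive characteristic.

## 1. Introduction

Throughout, $f:Y\to T$ is a flat morphism, locally of finite type, of locally Noetherian schemes. We fix $t\in T$ and put $k=k(t)$ and $X=Y_t$. We assume that $X$ is **ℚ-Gorenstein** in the sense of [LN]: it is $S_2$, it is Gorenstein in codimension one, and locally some $\omega_X^{[r]}$ with $r>0$ is invertible. The least such $r$ is the index.

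The morphism $f$ is **ℚ-Gorenstein** at a point if, near that point, all fibres are ℚ-Gorenstein and all $\omega_{Y/T}^{[m]}$ are flat with $S_2$ fibres. This is Kollár's condition. It is **naively ℚ-Gorenstein** if all fibres are ℚ-Gorenstein and locally some $\omega_{Y/T}^{[N]}$ with $N>0$ is invertible.

Codimensions of points of $X$ are taken in $X$. Call $x\in X$ **critical** if it has codimension at least 3 and $\operatorname{depth}\omega^{[m]}_{X,x}=2$ for some $m$.

### Known results

The theorem we improve is [LN, Theorem 7.30]: *if $X$ is Gorenstein in codimension two and has no critical points, then $f$ is ℚ-Gorenstein along $X$.*

Lee and Nakayama also show that virtually ℚ-Gorenstein morphisms are ℚ-Gorenstein, assuming $S_3$ or a relative index prime to the characteristic (Theorem 7.18). Under similar hypotheses, the relative index of a naively ℚ-Gorenstein morphism equals the index of the fibre (Proposition 7.11). Over a Henselian local base, they construct the largest closed subscheme over which $f$ is ℚ-Gorenstein at a given point (Theorem 7.34). We call it the *local refinement*.

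The strongest related results that I know are the following.

* In characteristic zero, with semi-log canonical (slc) fibres and reduced base, Kollár proved that naively ℚ-Gorenstein morphisms are ℚ-Gorenstein, and that the condition can be checked in codimension two [K2]. Kollár and Kovács [KK2] proved the second statement over arbitrary bases of characteristic zero, also for pairs.
* For F-pure fibres in families over a field, $\omega_{Y/T}$ itself commutes with base change [KK1]. Patakfalvi and Schwede [PaS] bound the depth of divisorial sheaves away from F-pure centres. Polstra and Simpson [PoS] prove that F-purity deforms if the total space is assumed ℚ-Gorenstein.

### New results

For $x\in X$ of codimension $n\ge2$, we use the following notation. Let $(R,\mathfrak m)=\mathcal O_{X,x}$, let $U$ be its punctured spectrum, and let $r$ be its index. Put
$$\mathcal R_m=\omega_X^{[m]}|_U,\qquad \mathcal R=\bigoplus_{m\in\mathbb Z}\mathcal R_m,\qquad R_m=H^0(U,\mathcal R_m)=\omega^{[m]}_{X,x}.$$
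Fix a generator $u$ of $R_r$. We write $H^i(-)$ for Zariski cohomology on $U$.

If $\operatorname{char}k=p>0$, the Witt vector sequences
$$0\to\mathcal R\xrightarrow{V^j}W_{j+1}\mathcal R\to W_j\mathcal R\to0$$
give connecting maps $\beta_j:H^{n-2}(W_j\mathcal R)\to H^{n-1}(\mathcal R)$. For critical $x$, define
$$e(x)=\inf\{j\ge1:\beta_j\ne0\}\in\{1,2,\dots,\infty\}.$$
We use the convention $p^\infty=0$.

A critical point is **admissible** in either of the following cases.

* $\operatorname{char}k>0$ and $R$ is F-pure.
* $\operatorname{char}k=0$ and $H^{n-1}_{\mathfrak m}(S)\to\mathbb H^{n-1}_{\mathfrak m}(\underline\Omega^0_S)$ is injective. Here $S=(\bigoplus R_m)/(u-1)$ is the index-one cover and $\underline\Omega^0_S$ is its Du Bois complex.

The second condition holds if $R$ is slc, since $S$ is then slc and hence Du Bois [K1, Corollary 6.32].

**Theorem A.** *Let $y\in X$, and suppose that every critical generization of $y$ in $X$ is admissible. Then $f$ is ℚ-Gorenstein at $y$ if and only if both of the following hold.*

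1. *$f$ is ℚ-Gorenstein at every generization of $y$ in $X$ of codimension two.*
2. *If $\operatorname{char}k=p>0$, then $p^{e(x)}\mathcal O_{T,t}=0$ for every critical generization $x$ of $y$.*

A point counts as a generization of itself. Condition 2 is automatic when $T$ is a scheme over a field. Thus Theorem A contains [LN, Theorem 7.30] and the quoted theorem of [KK2] without boundary. Its main new content is in positive and mixed characteristic. In characteristic zero it is a modest extension of [KK2] by their method.

**Theorem B.** *Suppose that $\operatorname{char}k=p>0$, that $X$ is F-pure at its critical points, and that $f$ is ℚ-Gorenstein at the codimension two points of $X$. Suppose that $Y_\eta$ is ℚ-Gorenstein for some generization $\eta$ of $t$ of characteristic zero.*

*If $p$ is odd, then $f$ is ℚ-Gorenstein along $X$. If $p=2$ and $f$ is not ℚ-Gorenstein at $y\in X$, then $e(x)=1$ for some critical generization $x$ of $y$.*

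The next result is a mixed characteristic form of Kollár's theorem. It needs no assumption on the index or on the family in codimension two.

**Theorem C.** *Suppose that $T$ is reduced, that $f$ is naively ℚ-Gorenstein, and that $\operatorname{char}k=p>2$. Suppose that $X$ is normal and F-pure after every extension of $k$. Then $f$ is ℚ-Gorenstein along $X$. In particular, at every point of $X$ the relative index equals the index of $X$.*

**Corollary D.**

1. *Let $X$ be F-pure and $p\mathcal O_{T,t}=0$. If $X$ is Gorenstein in codimension two, or if $f$ is virtually ℚ-Gorenstein along $X$ in the sense of [LN], then $f$ is ℚ-Gorenstein along $X$.*
2. *Let $X$ be F-pure and Gorenstein in codimension two, and let $T$ be Henselian local with closed point $t$. The local refinement at $y$ is the subscheme $p^e=0$, where $e$ is the infimum of $e(x)$ over the critical generizations of $y$.*
3. *Let $B$ be a local ring essentially of finite type over an F-finite field, and let $g$ be a nonzerodivisor in its maximal ideal. If $B/gB$ is F-pure, ℚ-Gorenstein, and Gorenstein in codimension two, then $B$ is ℚ-Gorenstein and F-pure.*

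I do not treat boundary divisors. I also do not know whether $e(x)=\infty$ for every F-pure critical point in odd characteristic.

## 2. Artinian bases and duality

We use two facts from [LN].

**(L1)** Near $X$, each $\omega_{Y/T}^{[m]}$ is the direct image of its restriction to the relative Gorenstein locus. The morphism $f$ is ℚ-Gorenstein at $y\in X$ exactly when all the maps $\omega_{Y/T}^{[m]}\to\omega_X^{[m]}$ are surjective at $y$. This condition is open, is stable under base change, and holds at Gorenstein points of $X$. Where it holds, all $\omega^{[m]}_{Y/T}$ commute with base change. See [LN, Proposition 5.6, Lemma 7.3, Proposition 7.22].

**(L2)** The morphism $f$ is ℚ-Gorenstein at $y$ if and only if $f_A:Y_A\to\operatorname{Spec}A$ is so for every Artinian *Gorenstein* quotient $A$ of $\mathcal O_{T,t}$.

Indeed, [LN, Theorem 7.25] reduces the question to Artinian quotients $A$. For such an $A$, [LN, Theorem 7.34] gives an ideal $I$ such that $f_{A/J}$ is ℚ-Gorenstein at $y$ exactly when $I\subset J$. The zero ideal is an intersection of irreducible ideals, and these have Gorenstein quotients.

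We also use Grothendieck's finiteness theorem in the following form. Over an equidimensional local ring of dimension at least 3 that is a quotient of a regular ring, $H^2_{\mathfrak m}(M)$ has finite length for every finite $S_2$ module $M$ with full support. Our ring $R$ is equidimensional because it is $S_2$ and catenary.

**Setting (∗).** The point $x$ has codimension $n\ge3$, the ring $(A,\mathfrak n)$ is an Artinian quotient of $\mathcal O_{T,t}$, and $f_A$ is ℚ-Gorenstein at every point of $U$.

Put $B=\mathcal O_{Y_A,x}$. Its punctured spectrum $U_A$ has the same underlying space as $U$. Put $\mathcal B_m=\omega^{[m]}_{Y_A/A}|_{U_A}$ and $\mathcal B=\bigoplus_m\mathcal B_m$. Then $\mathcal B$ is $A$-flat and $\mathcal B/\mathfrak n\mathcal B=\mathcal R$. Define
$$C_m=\operatorname{coker}\big(H^0(\mathcal B_m)\to R_m\big).$$
By (L1), $f_A$ is ℚ-Gorenstein at $x$ if and only if all $C_m$ vanish.

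**Lemma 1.** *In (∗), a fixed power of $\mathfrak m$ kills all $C_m$. If $x$ is not critical, all $C_m$ vanish.*

*Proof.* The module $C_m$ embeds in $H^1(\mathfrak n\mathcal B_m)$. The sheaf $\mathfrak n\mathcal B_m$ has a filtration with $\operatorname{length}(\mathfrak n)$ quotients, each isomorphic to $\mathcal R_m$. The module $H^1(\mathcal R_m)=H^2_{\mathfrak m}(R_m)$ has finite length, depends only on $m$ modulo $r$, and vanishes if $x$ is not critical. ∎

The next lemma is a form of the duality argument of Kollár and Kovács.

**Lemma 2.** *In (∗), suppose that $A$ is Gorenstein with socle generator $\varepsilon$. Let $\mathcal F$ be an $A$-flat coherent sheaf on $U_A$, and put $\overline{\mathcal F}=\mathcal F/\mathfrak n\mathcal F$. Consider the reduction map*
$$\rho:\operatorname{Hom}(\mathcal F,\mathcal B_1)\to\operatorname{Hom}(\overline{\mathcal F},\mathcal R_1).$$

*(a) The kernel of $\varepsilon:H^{n-1}(\overline{\mathcal F})\to H^{n-1}(\mathcal F)$ is the Matlis dual of $\operatorname{coker}\rho$.*

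*(b) If $H^{n-2}(\mathcal F)\to H^{n-2}(\overline{\mathcal F})$ is surjective, so is $\rho$.*

*For $\mathcal F=\mathcal B_m$, we have $\operatorname{coker}\rho=C_{1-m}$.*

*Proof.* Since $A$ is Gorenstein, $\omega_B=H^0(\mathcal B_1)$ is the canonical module of $B$ [LN, Proposition 5.5]. By local duality, $H^n_{\mathfrak m}(M)$ is the Matlis dual of $\operatorname{Hom}_B(M,\omega_B)$ for every finite $B$-module $M$. Both modules depend only on $M|_{U_A}$. Hence $H^{n-1}(\mathcal G)$ is naturally dual to $\operatorname{Hom}(\mathcal G,\mathcal B_1)$ for coherent $\mathcal G$ on $U_A$.

Apply this to $\varepsilon:\overline{\mathcal F}\to\mathcal F$. By flatness, the subsheaf of $\mathcal B_1$ killed by $\mathfrak n$ is $\varepsilon\mathcal B_1\cong\mathcal R_1$. So the induced map on $\operatorname{Hom}(-,\mathcal B_1)$ is $\rho$. This proves (a).

Under the hypothesis of (b), the map $H^{n-2}(\mathcal F)\otimes_AQ\to H^{n-2}(\mathcal F\otimes_AQ)$ is surjective for every finite $A$-module $Q$, by flatness and induction on the length of $Q$. Take $Q=A/\varepsilon A$. The long exact sequence shows that the kernel in (a) is zero.

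For the last assertion, compute both Hom modules on the Gorenstein locus, using (L1). ∎

## 3. Frobenius

In this section $\operatorname{char}k=p>0$. Frobenius $F$ maps $\mathcal R_m$ to $\mathcal R_{pm}$. If $b\in R_m$ is not a unit of the ring $R_*=\bigoplus R_m$, then $b^r\in\mathfrak m u^m$. Hence
$$b^N\in\mathfrak m^cR_*\quad\text{for all }N\ge rc. \tag{1}$$

**Lemma 3.** *Suppose that $R$ is F-pure and $n\ge2$.*

*(a) $F$ is injective on every $H^i(\mathcal R)$.*

*(b) Let $0\ne z\in H^{n-1}(\mathcal R_m)$. If a fixed power of $\mathfrak m$ kills $F^l(z)$ for all large $l$, then $m\equiv1\pmod r$.*

*(c) If $x$ is critical, then $r$ divides $p-1$.*

*(d) If $x$ is critical, then $F^l(H^{n-2}(\mathcal R_m))$ generates $H^{n-2}(\mathcal R_{p^lm})$ as an $R$-module, for all $m$ and all $l\ge0$.*

Part (c) is close to the depth bounds of [PaS]. The proof of (d) adapts an argument of Ma [Ma].

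*Proof.* There is a purely inseparable extension $k'/k$ such that $k'$ is F-finite and $R\otimes_kk'$ is F-pure [Mu, Theorem A]. The $\mathcal R_m$ and their cohomology commute with this extension, and the index is unchanged. Assertions (a), (c) and (d) descend by faithful flatness, and we will deduce (b) from (a) alone. So we may assume that $R$ is F-finite and has a Frobenius splitting $\varphi$.

On the Gorenstein locus, duality for Frobenius gives $\mathcal Hom(F_*\mathcal O,\mathcal O)\cong F_*\omega^{1-p}$. Thus $\varphi=\Phi(s\,\cdot)$, where $s\in R_{1-p}$ and $\Phi:F_*\omega^{1-p}\to\mathcal O$ is the trace. Twist by $\omega^m$ and take direct images. This gives additive maps
$$\Phi:\mathcal R_{1-p+pm}\to\mathcal R_m,\qquad \varphi=\Phi(s\,\cdot):\mathcal R_{pm}\to\mathcal R_m,$$
with $\varphi(ab^p)=\varphi(a)b$ for $a\in R$ and local sections $b$ of $\mathcal R_m$. On cohomology, $\varphi(aF(z))=\varphi(a)z$.

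(a) Take $a=1$.

(b) By local duality, there is $b\in R_{1-m}=\operatorname{Hom}_R(R_m,R_1)$ with $bz\ne0$. If $b$ were not a unit, (1) would give $F^l(bz)=b^{p^l}F^l(z)=0$ for large $l$, contradicting (a). So $R_{1-m}$ is free, and $r\mid 1-m$.

(c) The module $H^1(\mathcal R)$ is nonzero and is killed by a power of $\mathfrak m$. Suppose that $s$ is not a unit. By (1), $F^l(sz)=0$ for all $z\in H^1(\mathcal R)$ and large $l$. By (a), $s$ kills $H^1(\mathcal R)$. Then $z=\Phi(sF(z))=0$ for all $z\in H^1(\mathcal R)$, a contradiction. Hence $s$ is a unit, and $r\mid p-1$.

(d) Consider the Artinian $R$-module $H=H^{n-2}(\mathcal R_m)=H^{n-1}_{\mathfrak m}(R_m)$. Since $s$ is a unit, we have additive endomorphisms $G=s^mF$ and $\psi=\varphi(s^{-m}\,\cdot)$ of $H$. They satisfy $\psi(aG(z))=\varphi(a)z$ for $a\in R$.

Let $H_j$ be the $R$-span of $G^j(H)$. These submodules form a descending chain, and $\psi(H_{j+1})=H_j$. So $H_j=H_{j+1}$ implies $H_{j-1}=H_j$ for $j\ge1$. The chain stabilizes, and therefore it is constant. Finally, $G^l$ and $F^l$ differ by a power of the unit $s$. ∎

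## 4. Proof of Theorem A

**Proposition 4.** *In (∗), suppose that $x$ is critical and $R$ is F-pure of characteristic $p$. The following are equivalent.*

*(i) $f_A$ is ℚ-Gorenstein at $x$.*

*(ii) The line bundle $\mathcal B_r$ on $U_A$ is trivial.*

*(iii) $p^{e(x)}A=0$.*

*Proof.* Put $e=e(x)$. We use the classical lifting of a power of Frobenius by ghost components. If $p^jA=0$ and $l$ is large, there is a homomorphism of sheaves of rings
$$\theta_l:W_j\mathcal R\to\mathcal B,\qquad(a_0,\dots,a_{j-1})\mapsto\sum_{i<j}p^i\,\tilde a_i^{\,p^{l-i}}, \tag{2}$$
where the $\tilde a_i$ are arbitrary local lifts. Indeed, the ghost homomorphism $W_{l+1}\mathcal B\to\mathcal B$, $(b_i)\mapsto\sum p^ib_i^{p^{l-i}}$, vanishes on vectors with $b_0,\dots,b_{j-1}\in\mathfrak n\mathcal B$. This is because $p^j=0$ and $\mathfrak n$ is nilpotent.

**(i) ⇒ (ii).** A lift of $u$ trivializes $\mathcal B_r$.

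**(iii) ⇒ (i).** By (L2), we may assume that $A$ is Gorenstein. Choose a finite $j\le e$ with $p^jA=0$. Since $\beta_1,\dots,\beta_{j-1}$ vanish, $H^{n-2}(W_j\mathcal R)\to H^{n-2}(\mathcal R)$ is surjective.

Take $l$ large and put $q=p^l$. Modulo $\mathfrak n$, the map (2) is $(a_i)\mapsto a_0^q$. So the image of $H^{n-2}(\mathcal B)\to H^{n-2}(\mathcal R)$ contains $F^l(H^{n-2}(\mathcal R))$. This image is a graded $R$-submodule. By Lemma 3(d), the map $H^{n-2}(\mathcal B_{qm})\to H^{n-2}(\mathcal R_{qm})$ is surjective for every $m$. Lemma 2(b) gives
$$C_{1-qm}=0\quad\text{for all }m\in\mathbb Z.$$

By Lemma 3(c), $R_{1-q}$ contains a unit of $R_*$. Since $C_{1-q}=0$, it lifts to a unit of $\mathcal B$ of degree $1-q$. Hence $C_m$ depends only on $m$ modulo $q-1$. The integers $1-qm$ meet every residue class modulo $q-1$, so all $C_m$ vanish.

**(ii) ⇒ (iii).** Suppose that $p^eA\ne0$, so that $e<\infty$. Replace $A$ by its quotient by an ideal maximal among those not containing $p^e$. Then $A$ is Gorenstein with socle generator $\varepsilon=p^e$, and $p^{e+1}=0$. Condition (ii) still holds.

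The kernel of $V^e$ on $H^{n-1}(\mathcal R)$ is the image of $\beta_e$, so it contains some $z\ne0$. Formula (2) with $j=e+1$ gives $\theta_{l+e}\circ V^e=\varepsilon F^l$ for all large $l$. Hence $\varepsilon F^l(z)=0$ in $H^{n-1}(\mathcal B)$.

Let $z_m$ be a nonzero homogeneous component of $z$, of degree $m$. Distinct components have distinct degrees after applying $F^l$, so $\varepsilon F^l(z_m)=0$. By Lemmas 2(a) and 3(a), $F^l(z_m)$ is a nonzero element of the Matlis dual of $C_{1-p^lm}$.

Lemma 1 and Lemma 3(b) now give $m\equiv1\pmod r$. By Lemma 3(c), $1-p^lm$ is a multiple of $r$. But the powers of a trivializing section of $\mathcal B_r$ show that $C_{ir}=0$ for every $i$. This is a contradiction. ∎

**Proposition 5.** *In (∗), suppose that $\operatorname{char}k=0$ and that $x$ is an admissible critical point. Then $f_A$ is ℚ-Gorenstein at $x$.*

*Proof.* We follow the method of [KK2]. We may assume that $A$ is Gorenstein, and we choose a coefficient field $k\subset A$.

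Line bundles on $U_A$ with a trivialization on $U$ are classified by $H^1(1+\mathfrak n\mathcal O_{U_A})$. By the logarithm, this group is a ℚ-vector space. So $(\mathcal B_r,u)$ has an $r$-th root $\mathcal P$ in it. Put $\mathcal L_m=\mathcal B_m\otimes\mathcal P^{-m}$. The algebra $\bigoplus\mathcal L_m$ lifts $\mathcal R$ and has a unit $\tilde u$ of degree $r$ lifting $u$. Define
$$S'=H^0\Big(\big(\textstyle\bigoplus_m\mathcal L_m\big)/(\tilde u-1)\Big).$$

This is a finite $B$-algebra. The map $S'\to S$ has nilpotent kernel and is surjective over $U$. The ring $S$ is local with the same residue field as $R$, because $b^r\in\mathfrak m u^m$ for $b\in R_m$ with $r\nmid m$. Hence $\operatorname{Spec}S\to\operatorname{Spec}S'$ is a finite universal homeomorphism, and $\underline\Omega^0_{S'}\simeq\underline\Omega^0_S$.

For a local ring essentially of finite type over a field of characteristic zero, reduced or not, local cohomology surjects onto the local cohomology of the Du Bois complex. This is the Matlis dual of [MSS, Lemma 3.2], which is stated over ℂ and extends by change of ground field. Thus the composite
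$$H^{n-1}_{\mathfrak m}(S')\to H^{n-1}_{\mathfrak m}(S)\to\mathbb H^{n-1}_{\mathfrak m}(\underline\Omega^0_S)$$
is surjective. The second map is injective, so the first is surjective.

It follows that $H^{n-2}(\mathcal L_m)\to H^{n-2}(\mathcal R_m)$ is surjective for all $m$. By Lemma 2(b), so is $H^0(\mathcal B_{1-m}\otimes\mathcal P^m)\to R_{1-m}$. The case $m=1$ lifts the trivialization of $\mathcal P$ to $U_A$. Hence all $C_m$ vanish. ∎

**Proof of Theorem A.** Suppose that $f$ is ℚ-Gorenstein at $y$. Then it is so at all generizations of $y$, which gives condition 1. In positive residue characteristic, Proposition 4 shows that $p^{e(x)}$ vanishes in every Artinian quotient of $\mathcal O_{T,t}$. Krull's intersection theorem gives condition 2.

Conversely, assume both conditions. We show that $f$ is ℚ-Gorenstein at each generization $x\in X$ of $y$, by induction on its codimension. Points of codimension at most one are Gorenstein, and codimension two is condition 1. In codimension at least three, the induction hypothesis puts us in (∗) for every Artinian quotient $A$. Apply Lemma 1 if $x$ is not critical, and Proposition 4 or 5 if it is. Conclude by (L2). ∎

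**Proof of Corollary D.** In part 1, condition 2 of Theorem A is automatic. Condition 1 holds at Gorenstein points. In the virtually ℚ-Gorenstein case, it follows from [LN, Theorem 7.18(a)] applied to the relative Cohen–Macaulay locus, which contains all codimension two points of $X$.

For part 2, apply Theorem A over each nonempty closed subscheme of $T$.

For part 3, write $B=\mathcal O_{Y,y}$, with $g$ defining a flat morphism to the affine line. Theorem A shows that this morphism is ℚ-Gorenstein at $y$. So $B$ is ℚ-Gorenstein [LN, Lemma 7.20]. Finally, an F-finite ℚ-Gorenstein local ring is F-pure if its quotient by a nonzerodivisor is F-pure, $S_2$, and Gorenstein in codimension one [PoS, Theorem A]. ∎

## 5. Proof of Theorem B

We use Kollár's local Lefschetz theorem, which builds on [BdJ], in the form of [St, Tag 0F2B].

> Let $D$ be a Noetherian local $S_2$ ring with a dualizing complex, of dimension at least 4 and depth at least 3. Let $\pi$ be a nonzerodivisor in its maximal ideal. Then restriction from the punctured spectrum of $D$ to that of $D/\pi D$ is injective on Picard groups.

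We may assume that $T=\operatorname{Spec}\mathcal O_{T,t}$ and that $Y$ is affine. Choose a local homomorphism from $\mathcal O_{T,t}$ to a discrete valuation ring $\Lambda$ whose generic point maps to $\eta$. Let $\pi$, $v$ and $k'$ be its uniformizer, valuation and residue field.

**Step 1: a power of $\omega_{Y_\Lambda/\Lambda}$ is invertible.** Both fibres of $Y_\Lambda$ are ℚ-Gorenstein. Let $N$ be a positive common multiple of their indices, and put $\mathcal N=\omega^{[N]}_{Y_\Lambda/\Lambda}$. This sheaf is invertible on the generic fibre. By (L1), it is also invertible at the points of the closed fibre that have codimension at most two in that fibre.

Suppose that $w$ is a generic point of the locus where $\mathcal N$ is not invertible. The Lefschetz theorem applies to $\mathcal O_{Y_\Lambda,w}$. On the punctured spectrum, $\mathcal N$ is a line bundle. Its restriction to $\pi=0$ is $\omega^{[N]}_{X_{k'}}$, since both are $S_2$ and they agree in codimension one. This restriction is trivial, so $\mathcal N$ is trivial on the punctured spectrum. Being reflexive, it is free at $w$, a contradiction. Hence $\mathcal N$ is invertible.

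**Step 2: the first obstruction.** Suppose that $f$ is not ℚ-Gorenstein at $y$. Choose a generization $x\in X$ of $y$, of least codimension, at which it is not ℚ-Gorenstein. By (L2), Lemma 1 and Proposition 4, $x$ is critical and $e=e(x)$ is finite.

Let $I_j\subset\mathcal O_{T,t}$ be the preimage of $\pi^j\Lambda$. Put
$$a=e\,v(p),\qquad b=a+v(N),\qquad A=\mathcal O_{T,t}/I_{b+1}.$$
By Proposition 4, the line bundle $\mathcal B_r$ on $U_A$ is trivial modulo $I_a$ but not modulo $I_{a+1}$. On an affine cover it therefore has transition functions $1+g_{\alpha\beta}$ with $g_{\alpha\beta}\in I_a\mathcal O_{U_A}$, and
$$0\ne[g]\in H^1(\mathcal O_U)\otimes_kI_a/I_{a+1}.$$

Let $Z_j=\operatorname{Spec}(\mathcal O_{Y,x}\otimes_{\mathcal O_{T,t}}\Lambda/\pi^j)$, and let $Z_j^\circ$ be the preimage of $U$. The pullback $\mathcal M$ of $\mathcal B_r$ to $Z_{b+1}^\circ$ has transition functions $1+\pi^ah_{\alpha\beta}$. Since $I_a/I_{a+1}$ embeds in $\pi^a\Lambda/\pi^{a+1}\Lambda$, the class $[\bar h]$ in $H^1(Z_1^\circ,\mathcal O)=H^1(\mathcal O_U)\otimes_kk'$ is nonzero.

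**Step 3: $\mathcal M^N$ is trivial.** By (L1), $\mathcal M^N$ is the restriction of the line bundle $\mathcal N^r$ from the affine scheme $Z_{b+1}$. That bundle is trivial modulo the nilpotent element $\pi$, because $R_{rN}$ is free. So it is trivial.

**Step 4: $(p-1)e\le1$.** Suppose not, so that $(p-1)a>v(p)$. For $i\ge2$ we have $v(i)\le(i-1)v(p)/(p-1)<(i-1)a$. Thus, for $2\le i\le N$,
$$v\left(\tbinom Ni\right)+ia\ge v(N)-v(i)+ia>b.$$
So $\mathcal M^N$ has transition functions $1+N\pi^ah_{\alpha\beta}$. It is the image of a nonzero multiple of $[\bar h]$ under
$$H^1(Z_1^\circ,\mathcal O)\to\operatorname{Pic}(Z_{b+1}^\circ),\qquad c\mapsto1+\pi^bc.$$

This map is injective. Indeed, $H^0(Z_j^\circ,\mathcal O)=H^0(Z_j,\mathcal O)$: this holds for $j=1$ by the $S_2$ property and flat base change, and for all $j$ by flatness and induction. Hence every unit on $Z_b^\circ$ lifts to $Z_{b+1}^\circ$, and injectivity follows from the long exact sequence of units.

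Therefore $\mathcal M^N$ is nontrivial, contradicting Step 3. We conclude that $p=2$ and $e=1$. ∎

## 6. Proof of Theorem C

We need the following theorem. *If $B$ is an excellent normal local domain of dimension 3 with positive residue characteristic, then $H^2_{\mathfrak m}(B^+)=0$, where $B^+$ is its absolute integral closure.* This is due to Hochster and Huneke [HH] in equal characteristic and to Bhatt [B, Theorem 5.1] in mixed characteristic. Using $B^+$ for questions of this kind goes back to [BdJ].

Over a reduced base, the ℚ-Gorenstein condition along $X$ can be tested after all local homomorphisms from $\mathcal O_{T,t}$ to discrete valuation rings [LN, Proposition 3.19, applied to each $\omega_{Y/T}^{[m]}$]. The hypotheses survive this base change. By (L2), we may complete the valuation ring. So assume that $T$ is the spectrum of a complete discrete valuation ring with uniformizer $\pi$.

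By Theorem A in equal characteristic and Theorem B in mixed characteristic, it suffices to treat a point $x\in X$ of codimension two. Put $B=\mathcal O_{Y,x}$ and $B_m=(\omega^{[m]}_{Y/T})_x$. Since $R=B/\pi B$ is normal of dimension two, $B$ is a normal Cohen–Macaulay domain of dimension three, and it is regular along $U$. Each $B_m$ has finite order in the class group of $B$.

**Claim.** *If $H^2_{\mathfrak m}(B_m)\ne0$, then $m\equiv1\pmod r$.*

The module $H^2_{\mathfrak m}(B_m)$ has finite length. By Nakayama's lemma, it contains an element $\tilde z$ with nonzero image $z$ in $H^2_{\mathfrak m}(B_m/\pi B_m)=H^1(\mathcal R_m)$.

Write $B_m\cong B(\Delta)$ with $N\Delta=\operatorname{div}(g)$. Let $B'$ be the normalization of $B$ in a finite field extension containing $g^{1/N}$. Multiplication by $g^{1/N}$ gives a map $B_m\to B'$. It induces an isomorphism $B_m\otimes_BB'\cong B'$ wherever $B_m$ is invertible. After enlarging $B'$, we may assume that it kills $\tilde z$.

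Let $R'$ be the quotient of $B'$ by a prime lying over $\pi B$. Then $R\subset R'$ is a finite extension of domains, and $z$ vanishes in $H^1(\mathcal R_m\otimes_RR')$. By naturality of Frobenius, $F^l(z)$ vanishes in $H^1(\mathcal R_{p^lm}\otimes_RR')$ for all $l$. So every $F^l(z)$ is killed by the ideal
$$\{h(1):h\in\operatorname{Hom}_R(R',R)\}.$$
Since $U$ is regular of dimension one, $R\to R'$ splits at every point of $U$. This ideal therefore contains a power of $\mathfrak m$. Lemma 3(b) proves the claim.

If $r=1$, then $R$ is Gorenstein and we are done. Otherwise the claim shows that $B_r$ has depth three. Then $B_r/\pi B_r=R_r\cong R$, so $B_r$ is free.

For $m\equiv1\pmod r$, the module $B_m$ is now isomorphic to the canonical module of $B$, which has depth three. For all other $m$, it has depth three by the claim. Thus $B_m/\pi B_m=R_m$ for all $m$, and (L1) applies. Equality of the indices follows from base change and Nakayama's lemma. ∎

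## 7. Examples

### 7.1. Admissible critical points

The vertex of the cone over a polarized ordinary abelian variety of dimension at least two is F-pure and has depth two. So [LN, Theorem 7.30] does not apply to it. For odd $p$, the same holds for cones over bielliptic surfaces $(E\times E')/(\mathbb Z/2)$ with $E,E'$ ordinary. These cones have index two.

In characteristic zero, let $Z$ be a smooth projective threefold with $K_Z$ ample, $H^1(\mathcal O_Z)=0$ and $H^2(\mathcal O_Z)\ne0$. A general very ample divisor on the quotient of an abelian fourfold by $\pm1$ is an example. The cone $\operatorname{Spec}\bigoplus_{j\ge0}H^0(jK_Z)$ has index one and is not log canonical. Its vertex is critical, since $H^1(K_Z)\ne0$.

The vertex is nevertheless admissible. The kernel in the definition is a quotient of $\mathcal H^2(\underline\Omega^0)=\bigoplus_{j>0}H^2(jK_Z)$, which is zero by Serre duality and Kodaira vanishing. So every deformation of this cone is ℚ-Gorenstein.

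### 7.2. The prime 2 is an exception

Let $n\ge3$ be odd, let $\iota$ be inversion on $\mathbb G_{m,\mathbb Z}^n$, and let $Y=\mathbb G_{m,\mathbb Z}^n/\iota\to\operatorname{Spec}\mathbb Z$. For $n=3$, the fibre $X$ in characteristic two is Totaro's terminal singularity that is not Cohen–Macaulay [T].

Since $\iota$ permutes monomials, the quotient commutes with base change. Its fibres are normal with isolated singularities. The fibre $X$ is geometrically F-pure, because the standard Frobenius splitting of the torus commutes with $\iota$.

The invariant volume form of the torus changes sign under $\iota$. So for any quotient $A$ of $\mathbb Z_{(2)}$,
$$H^0(Y_A,\omega^{[m]}_{Y_A/A})=\{g\in A[z_1^{\pm1},\dots,z_n^{\pm1}]:\iota g=(-1)^mg\}.$$
Thus $\omega^{[2]}_{Y_A/A}$ and $\omega_X$ are trivial. If $2A\ne0$, then $\omega_{Y_A/A}$ is spanned by the elements $z^\alpha-z^{-\alpha}$ and by non-unit constants. All of these vanish at the image $y\in X$ of the identity. So $f_A$ is not ℚ-Gorenstein at $y$.

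By Theorem A, $y$ is critical and $e(y)=1$. The first conclusion of Theorem B and both conclusions of Theorem C therefore fail for $p=2$.

### 7.3. Klt fibres do not suffice

**Proposition 6.** *Let $k$ be algebraically closed of characteristic $p>0$, and let $n\ge\max(3,p)$ be odd. There is a naively ℚ-Gorenstein morphism $Y\to\mathbb A^1_k$ that is not ℚ-Gorenstein, whose fibres are normal klt $n$-folds with isolated singularities.*

Kollár [K3] and Posva [Po] constructed locally stable families in characteristic $p$ whose special fibres are not $S_2$. We use quotients by vector fields, as Posva does, but keep all fibres normal.

*Proof.* On $P=k[\lambda,z_1,\dots,z_n]$, put
$$D=\sum_i(z_i^2+\lambda z_i)\,\partial/\partial z_i.$$
From $D(1/z_i)=-1-\lambda/z_i$ we get $D^p=\lambda^{p-1}D$. Let $Y=\operatorname{Spec}(\ker D)$, which is flat over $\operatorname{Spec}k[\lambda]$.

*The fibres are normal.* Where $\lambda\ne0$, the operator $D$ is diagonalizable, so its kernel commutes with base change. At $\lambda=0$, the formula $Dz^j=jz^{j+1}$ shows that $zk[z]$ is free over the Hopf algebra $k[D]/(D^p)$. Taking tensor products, $k[z_1,\dots,z_n]$ is the direct sum of $k$ and a free module. Every invariant is therefore of the form $c+D^{p-1}g$ with $c\in k$. It lifts to the invariant $c+(D^{p-1}-\lambda^{p-1})g$. So each fibre is the quotient of $\mathbb A^n$ by a vector field with finitely many zeros. It is normal with isolated singularities.

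*The canonical sheaves.* Let $\nu:W\to W/\mathcal F$ be the quotient of a smooth scheme by a $p$-closed line subbundle $\mathcal F$ of its tangent bundle. There is a natural isomorphism [E]
$$\nu^*\omega_{W/\mathcal F}\cong\omega_W\otimes\mathcal F^{1-p}. \tag{3}$$
We use it relative to $\mathbb A^1$, with $\mathcal F$ trivialized by $D$. In local coordinates in which $D=g\,\partial/\partial w_1$, it reads
$$d(w_1^p)\wedge dw_2\wedge\dots\wedge dw_n\mapsto g^{p-1}dw_1\wedge\dots\wedge dw_n.$$
The right side is killed by the Lie derivative along $D$. Hence, both for the family and for each fibre, $\omega^{[m]}$ is the kernel of
$$D_m=D+m\sum_i(2z_i+\lambda).$$
Since $D_p=D$, the sheaf $\omega^{[p]}$ is trivial. So the family is naively ℚ-Gorenstein.

*The fibres are klt.* For $\lambda\ne0$ they are $\mu_p$-quotients of smooth varieties, which are klt. For the fibre $X$ at $\lambda=0$, blow up the origin of $\mathbb A^n$, with exceptional divisor $E$. In the chart $z_1=w$, $z_i=ww_i$, we have $D=wD'$, where
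$$D'=w\,\partial_w+\sum_{i\ge2}(w_i^2-w_i)\,\partial_{w_i}.$$
The field $D'$ has isolated zeros and satisfies $D'^p=D'$. So the quotient $X'$ of the blow-up is klt. By (3), the relative canonical divisor $K_{X'/X}$ pulls back to $(n-1)E-(p-1)E$, which is effective. Hence $X$ is klt.

*Base change fails.* If $p=2$, then $D_1=D+\lambda$. The constants $k[\lambda]$ form a $D_1$-stable direct summand of $P$. On it, $D_1$ is injective but vanishes modulo $\lambda$.

If $p$ is odd, choose $m$ with $2m\equiv-1\pmod p$. Then $(P,D_m)$ is the $n$-th tensor power over $k[\lambda]$ of $k[\lambda,z]$ with the operator
$$\delta=(z^2+\lambda z)\partial_z-z-\lambda/2.$$
The submodule $Q$ spanned by $1$ and $z$ is $\delta$-stable, with stable complement $z^2k[\lambda,z]$. On $Q$, the operator $\delta$ has trace $0$ and determinant $-\lambda^2/4$. So the trivial module $\bigwedge^2Q$ is a direct summand of $Q\otimes Q$. Since $n$ is odd, $Q$ is a direct summand of $(P,D_m)$. On $Q$, the operator is injective but has nonzero kernel modulo $\lambda$.

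In both cases, some map $\omega_{Y/\mathbb A^1}^{[m]}\to\omega_X^{[m]}$ is not surjective. ∎

## References

* [B] B. Bhatt, *Cohen–Macaulayness of absolute integral closures*, arXiv:2008.08070.
* [BdJ] B. Bhatt, A. J. de Jong, *Lefschetz for local Picard groups*, arXiv:1302.3189.
* [E] T. Ekedahl, *Foliations and inseparable morphisms*, Proc. Sympos. Pure Math. 46, Part 2 (1987).
* [HH] M. Hochster, C. Huneke, *Infinite integral extensions and big Cohen–Macaulay algebras*, Ann. of Math. 135 (1992).
* [K1] J. Kollár, *Singularities of the Minimal Model Program*, Cambridge University Press, 2013.
* [K2] J. Kollár, *Families of Varieties of General Type*, Cambridge University Press, 2023.
* [K3] J. Kollár, *Families of stable 3-folds in positive characteristic*, arXiv:2206.02674.
* [KK1] J. Kollár, S. Kovács, *Deformations of log canonical and F-pure singularities*, arXiv:1807.07417.
* [KK2] J. Kollár, S. Kovács, *KSB stability is automatic in codimension 3*, arXiv:2304.09009.
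* [LN] Y. Lee, N. Nakayama, *Grothendieck duality and ℚ-Gorenstein morphisms*, arXiv:1612.01690.
* [Ma] L. Ma, *Finiteness properties of local cohomology for F-pure local rings*, Int. Math. Res. Not. (2014).
* [MSS] L. Ma, K. Schwede, K. Shimomoto, *Local cohomology of Du Bois singularities and applications to families*, arXiv:1605.02755.
* [Mu] T. Murayama, *The gamma construction and asymptotic invariants of line bundles over arbitrary fields*, arXiv:1809.01217.
* [PaS] Zs. Patakfalvi, K. Schwede, *Depth of F-singularities and base change of relative canonical sheaves*, J. Inst. Math. Jussieu 13 (2014).
* [Po] Q. Posva, *Pathological MMP singularities as $\alpha_p$-quotients*, arXiv:2501.01179.
* [PoS] T. Polstra, A. Simpson, *F-purity deforms in ℚ-Gorenstein rings*, arXiv:2009.13444.
* [St] *The Stacks Project*.
* [T] B. Totaro, *The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen–Macaulay*, J. Algebraic Geom. 28 (2019).
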